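\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newenvironment{claimproof}[1]
  {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\blacksquare_{\mathrm{Claim}}$}}
  {\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\tp}{tp}

\title{A short proof of the distality criterion\\ for ordered abelian groups}
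\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okura showed that an ordered abelian group is distal exactly when, for every prime $p$, its ribs with respect to $\s_p$ have bounded size, and that every ordered abelian group has a distal expansion.
We give short, self-contained proofs of both theorems.
They rest on a quantifier elimination relative to the ribs, which we prove directly and which takes the place of the theorem of Cluckers and Halupczok.
Distal expansions are then obtained by applying the criterion to a lexicographic sum of copies of $\Z$.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Among NIP theories, the distal theories of Simon \cite{Simon} are those that show no stable behavior.
The real field is distal, for instance, and an infinite vector space over $\mathbb{F}_p$ is not.
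Relations definable in a distal structure have strong regularity properties \cite{CS}.
Some of these pass to reducts, so one also wants to know which structures have a distal expansion.

For valued fields, both questions lead to ordered abelian groups, through a theorem of Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ}:
\begin{quote}
A henselian valued field is distal exactly when it is finitely ramified and both its residue field and its value group are distal. The same holds for having a distal expansion.
\end{quote}

The definable sets of an ordered abelian group $G$ were analyzed by Gurevich and Schmitt \cite{GS,Schmitt}, and later by Cluckers and Halupczok \cite{CH}.
Both analyses reduce formulas to certain chains of convex subgroups, the \emph{spines}.
For $n\geq1$ and $a\in G$, write $\s_n(a)$ for the union of all convex subgroups $H$ with $a\notin H+nG$, and let $\cS_n$ be the set of nonempty values of $\s_n$.
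The \emph{rib} at $H\in\cS_n$ is the group
\[
R^n_H=\{a\mid \s_n(a)\subseteq H\}\,/\,\{a\mid \s_n(a)\subsetneq H\}.
\]
The case of finite spines was settled in \cite[Theorem 3.13]{ACGZ}:
\begin{quote}
If $\cS_p$ is finite for all primes $p$, then $G$ is distal exactly when all the groups $G/pG$ are finite.
\end{quote}
Okura removed the finiteness hypothesis, and also proved \cite[Conjecture 3.16]{ACGZ}.

\begin{thm*}[{\cite[Theorem 3.1]{Okura}}]
An ordered abelian group is distal if and only if, for every prime $p$, there is a finite bound on the orders of the ribs $R^p_H$, $H\in\cS_p$.
\end{thm*}

\begin{thm*}[{\cite[Theorem 4.1]{Okura}}]
The theory of any ordered abelian group has a distal expansion.
\end{thm*}

We give simpler proofs of these two theorems.
Okura's proofs, the only earlier ones we know, start from the quantifier elimination of \cite{CH}.
That theorem goes all the way down to the spines, so the ribs are visible only through auxiliary predicates.
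The witness to non-distality then has to be built by hand, with a case division according to a filtration of the rib.
The distal expansion requires new valuations refining each $\s_{p^r}$, an axiomatization of them, and a second quantifier elimination.

We stop the elimination at the ribs.
A congruence condition then only says that an element lies in a given coset, so there are no negated congruences and no indices to count.
The resulting statement, Theorem~\ref{thm:QE}, is proved from the Chinese remainder theorem and the fact that an archimedean group is cyclic or dense.
It says that automorphisms of the ribs at different convex subgroups can be chosen independently, and it allows extra structure on the ribs.
The rest follows in three steps.
\begin{itemize}
\item If the ribs are distal, then so is $G$. In particular this holds when they are finite.
\item An infinite rib carries a stable structure, so it contains a non-constant totally indiscernible sequence.
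\item Any rib can be written as a subquotient of a lexicographic sum of copies of $\Z$, which is distal by the first step. Attaching such sums to the ribs gives a distal expansion, again by the first step.
\end{itemize}
No result of \cite{Okura} or \cite{CH} is assumed.

Several ideas come from earlier work.
The maps $\s_n$ and the groups $H^{[n]}$ below are from \cite{Schmitt,CH}, and their treatment as valuations with ribs is from Hils, Liccardo, and Touchard \cite{HLT}.
Stopping at leading terms is standard for valued fields \cite{Basarab,Kuhlmann}, and is how distality is transferred in \cite{ACGZ}.
The descent from $p^r$ to $p^{r-1}$ in Lemma~\ref{lem:CRT} is an easy form of an induction in \cite{CH}, and the density argument in Theorem~\ref{thm:QE} goes back to the regular groups of Robinson and Zakon \cite{RZ}.
From \cite[Section 3.1]{Okura} we take the splicing of an automorphism with the identity along the spine, and the comparison of an indiscernible sequence with two fixed terms.
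The introduction of \cite{Okura} also proposes reading both theorems as transfer principles from the ribs, and notes that an ordered basis gives a distal expansion of an $\mathbb{F}_p$-vector space.
Our proofs follow that reading.

Section~\ref{sec:prelim} fixes notation and lists the standard facts we need.
Section~\ref{sec:ribs} introduces the ribs and proves the quantifier elimination.
The two directions of the criterion occupy Section~\ref{sec:criterion}, and Section~\ref{sec:expansions} constructs distal expansions.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $G$ stands for an ordered abelian group and $p$ for a prime.
We write $H\Subset G$ when $H$ is a convex subgroup.
Convex subgroups form a chain under inclusion, which we denote by $\leq$, and we place $\emptyset$ below all of them.
The convex subgroup generated by $a$ is $\langle a\rangle$.

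For $H\Subset G$, the quotient $G/H$ is ordered and hence torsion-free.
If it is discrete, that is, if it has a least positive element, then $k_H$ denotes $k$ times that element, viewed as a coset of $H$.
We put $0_H=H$ in all cases.

For $X,Y\subseteq G$, the expressions $X\pm Y$ and $X<Y$ are understood elementwise.
We write $\bar m\cdot\bar a$ for the linear combination of a tuple $\bar a$ with integer coefficients $\bar m$, and $P[n]$ for the $n$-torsion subgroup of an abelian group $P$.

\subsection{Generalities on distality}

Languages may be many-sorted.
We choose monster models so that they, and the structures interpreted in them with parameters, are $\kappa$-saturated and strongly $\kappa$-homogeneous for a large cardinal $\kappa$; see \cite[Chapter 10]{Hodges}.
``Small'' means of size less than $\kappa$.
We use the following form of the definition of distality \cite[Corollary 1.11]{ACGZ}.

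\begin{dfn}
A complete theory is \emph{distal} if $\tp(\bar a_0/\bar b)=\tp(\bar a_1/\bar b)$ whenever $(\bar a_i)_{i\in\Q}$ is indiscernible and $(\bar a_i)_{i\neq0}$ is indiscernible over $\bar b$.
A structure is distal if its theory is.
\end{dfn}

It makes no difference whether the tuples are finite or small.
Directly from the definition, a structure whose sorts are all finite is distal, and so is a disjoint union of distal structures.
Taking $\bar b=\bar a_0$ shows that a totally indiscernible sequence in a distal theory is constant.

\begin{fact}[{\cite[Fact 1.14 and Corollary 1.27]{ACGZ}}]\label{fact:eq}
Distality is unaffected by adding constants or imaginary sorts.
\end{fact}

\begin{fact}[see {\cite[Chapter 3]{Prest}}]\label{fact:stable}
Abelian groups are stable in the language of groups.
\end{fact}

Recall also that infinite indiscernible sequences in a stable theory are totally indiscernible.

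\section{Ribs of ordered abelian groups}\label{sec:ribs}

\subsection{Valuations}

Let $n\geq1$.
The value $\s_n(a)$ is $\emptyset$ if $a\in nG$.
Otherwise it is the largest $H\Subset G$ with $a\notin H+nG$.
The map $\s_n$ is definable without parameters, because
\[
b\in\s_n(a)\iff a\notin\langle b\rangle+nG,
\qquad
\langle b\rangle+nG=[0,n|b|]+nG.
\]
For any $H\Subset G$ we have $H+nG=\{a\mid\s_n(a)<H\}$, and therefore
\[
H^{[n]}:=\{a\mid\s_n(a)\leq H\}=\bigcap_{H<K\Subset G}(K+nG).
\]
These sets are subgroups.
Hence $\s_n(a\pm b)\leq\max\{\s_n(a),\s_n(b)\}$, with equality when $\s_n(a)\neq\s_n(b)$.
The rib $R^n_H=H^{[n]}/(H+nG)$ makes sense for every $H\Subset G$.
It is killed by $n$, and it is nonzero exactly when $H\in\cS_n$.

\begin{lem}\label{lem:dilation}
For $m,n\geq1$, multiplication by $m$ induces an isomorphism $\delta_m\colon R^n_H\to R^{mn}_H[n]$.
\end{lem}

\begin{proof}
For every $K\Subset G$, torsion-freeness of $G/K$ gives
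\begin{equation}\label{eq:dilation}
a\in K+nG\iff ma\in K+mnG.
\end{equation}
Thus $a\in H^{[n]}$ if and only if $ma\in H^{[mn]}$, and $\delta_m$ is a well-defined embedding.
Suppose that $b\in H^{[mn]}$ and $nb\in H+mnG$.
Then $b\in H+ma$ for some $a$, by \eqref{eq:dilation} with $m$ and $n$ exchanged, and this $a$ lies in $H^{[n]}$.
\end{proof}

So the ribs at $H$ are the subgroups $P[n]$ of one torsion group $P$, and the maps $\delta_m$ are the inclusions.
In particular, $\cS_{p^r}=\cS_p$ for $r\geq1$.
Also, if $R^p_H$ is finite for all $p$, then $R^n_H$ is finite for all $n$.

\begin{ex}\label{ex:F}
Let $\lambda$ be an infinite cardinal.
Order $F=\bigoplus_{\xi<\lambda}\Z e_\xi$ by the sign of the last nonzero coordinate.
Its proper convex subgroups are the groups $F_\alpha=\bigoplus_{\xi<\alpha}\Z e_\xi$ for $\alpha<\lambda$.
We have $F_\alpha=\s_p(e_\alpha)$ and $F_\alpha^{[p]}=F_{\alpha+1}+pF$, so each rib $R^p_{F_\alpha}$ has order $p$.
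\end{ex}

\subsection{Residues and symmetries}

Let $\cH$ be the chain of convex subgroups that are definable with parameters in $(G;+,<)$.
For $H\Subset G$, put $H^{[0]}=\bigcup_{k\in\Z}k_H$ if $G/H$ is discrete, and $H^{[0]}=H$ otherwise.
This is a convex subgroup contained in every $K>H$, and so in every $H^{[n]}$.
We set $R^0_H=H^{[0]}/H$ and $\delta_mk_H=(mk)_H$.

If $u\in k_H$ with $k\neq0$, then $H$ is the largest convex subgroup omitting $u$, and $H=\s_n(u)$ for $n>|k|$.
In particular, $H\in\cH$ whenever $G/H$ is discrete.

\begin{dfn}
For $H\in\cH$ and $n\geq0$, a \emph{residue} of \emph{radius} $H$ and \emph{level} $n$ is an element of $R^n_H$.
We view it as a subset of $G$ labeled by $H$ and $n$.
Residues of level $0$ are called \emph{blocks}.

For $n\geq1$, the \emph{leading term} $\rv_n(u)$ is the residue of radius $\s_n(u)$ and level $n$ that contains $u$.
If $u\in nG$, it is instead the residue $nG$ of radius $\{0\}$.
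\end{dfn}

We regard $G$ as a many-sorted structure.
Besides the main sort, it has the imaginary sorts $\cS_n$ and $\bigsqcup_{H\in\cS_n}R^n_H$ for $n\geq1$, with their membership relations and the projections to $\cS_n$.

\begin{dfn}
The \emph{fiber} $\cR_H$ at $H\in\cH$ is the structure with sorts $R^n_H$ $(n\geq1)$, their group laws, the maps $\delta_m$, and, if $G/H$ is discrete, the constants $1_H+nG$.

An \emph{enrichment} of $G$ is an expansion by
\begin{itemize}
\item new sorts, each with a projection to some $\cS_n$;
\item new relations on the rib sorts and the new sorts, holding only of tuples whose entries all lie over the same convex subgroup.
\end{itemize}
In an enrichment, $\cR_H$ also includes the new elements and relations over $H$.
\end{dfn}

Enrichments cost nothing in the proofs, and are needed only in Section~\ref{sec:expansions}.
For the rest of this section, $G$ is a monster model, possibly enriched.
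The chain $\cH$ and the definability of its members always refer to the pure ordered group.

\begin{dfn}
A \emph{symmetry} $\sigma$ consists of an order automorphism of $\cH$ that preserves discreteness of $G/H$ in both directions, and an isomorphism $\cR_H\to\cR_{\sigma H}$ for each $H\in\cH$.
It acts on blocks by $\sigma k_H=k_{\sigma H}$.
\end{dfn}

Automorphisms of $G$ induce symmetries.
Every symmetry fixes $\{0\}$ and $G$, and permutes each $\cS_n=\{H\mid R^n_H\neq0\}$.

\begin{lem}\label{lem:sum}
If $\rho$ and $\pi$ are residues, then so are $\rho\pm\pi$, and $\sigma(\rho\pm\pi)=\sigma\rho\pm\sigma\pi$ for every symmetry $\sigma$.
\end{lem}

\begin{proof}
Negation is clear, so consider the sum of $\rho\in R^m_H$ and $\pi\in R^n_K$, where $H\leq K$.
Let $d=\gcd(m,n)$.
The reduction $\pi\mapsto\pi+dG$ from $R^n_K$ to $R^d_K$ commutes with $\sigma$.
For $n\geq1$ this holds because composing it with $\delta_{n/d}$ gives multiplication by $n/d$, and for $n=0$ because of the constants.
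If $H=K$, then $\rho+\pi$ is the sum of the two reductions in $R^d_K$.
If $H<K$, then $\rho\subseteq K+mG$, so $\rho+\pi$ is just the reduction of $\pi$.
\end{proof}

\begin{dfn}
Fix a symmetry $\sigma$, and let $u,u'\in G$.
We say that $u'$ \emph{matches} $u$ if they have the same sign (positive, zero, or negative) and $u\in\rho\iff u'\in\sigma\rho$ for every residue $\rho$.
\end{dfn}

The \emph{position} of an element relative to a convex set is whether it lies below, in, or above that set.
If $u'$ matches $u$, then $u'$ has the same position relative to $k_{\sigma H}$ as $u$ has relative to $k_H$.
Indeed, for $k\geq0$ we have $u>k_H$ exactly when $u>0$ and $u\notin0_H\cup\dots\cup k_H$, and the case $k\leq0$ is symmetric.

Matching can be tested on countably many residues.

\begin{lem}\label{lem:local}
Suppose that $u$ and $u'$ have the same sign, and that:
\begin{enumerate}
\item $u'\in\sigma\rv_n(u)$, or equivalently $u\in\sigma^{-1}\rv_n(u')$, for all $n\geq1$;
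\item $u\in\rho\iff u'\in\sigma\rho$ for all blocks $\rho$ whose radius is definable from $u$.
\end{enumerate}
Then $u'$ matches $u$.
\end{lem}

\begin{proof}
The leading terms of level $n$ are the nonzero residues and the zero residue of radius $\{0\}$.
They partition $G$ and are permuted by $\sigma$, so both forms of (1) say that $\sigma\rv_n(u)=\rv_n(u')$.
This settles level $n$: the element $u$ lies in no residue of smaller radius than $\rv_n(u)$, and lies in the zero residue at every larger radius, and the same goes for $u'$.

For level $0$, take $H\in\cH$ and a $\emptyset$-definable family of convex subgroups that includes $H$.
If $u\in H$, let $K$ be the intersection of the members containing $u$.
If $u\notin H$, let $K$ be the union of the members omitting $u$.
Then $K$ is definable from $u$, and (2) for $K$ gives $u\in H\iff u'\in\sigma H$.

Finally, let $k\neq0$.
If $u\in k_H$, then $H$ is definable from $u$.
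If $u'\in k_{\sigma H}$, then $H$ is the largest member of $\cH$ omitting $u$, by what we just proved, so $H=K$ is again definable from $u$.
In both cases (2) applies to $k_H$.
\end{proof}

\subsection{Relative quantifier elimination}

Congruences are handled by the following form of the Chinese remainder theorem.

\begin{lem}\label{lem:CRT}
For $i=1,\dots,l$, let $X_i$ be a coset of $H_i+n_iG$, where $H_i\Subset G$ and $n_i\geq1$.
If any two of the $X_i$ meet, then they all have a common point.
\end{lem}

\begin{proof}
By the Chinese remainder theorem in $G/H_i$, the coset $X_i$ is the intersection of the cosets $X_i+p^rG$, where $p^r$ runs over the prime powers exactly dividing $n_i$.
An element of $G$ can be prescribed independently modulo powers of finitely many distinct primes.
We may therefore assume that all $n_i$ are powers of one prime $p$.

We use induction on the largest exponent $r$, the case $r=0$ being trivial.
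The cosets with $n_i=p^r$ are nested; let $X$ be the smallest.
By induction, $X+p^{r-1}G$ and the cosets with $n_i<p^r$ have a common point.
Adding a suitable element of $p^{r-1}G$ moves this point into $X$ and keeps it in those cosets.
\end{proof}

\begin{thm}\label{thm:QE}
Let $\sigma$ be a symmetry, $A$ a small subgroup of $G$, and $f\colon A\to G$ a homomorphism such that $f(a)$ matches $a$ for all $a\in A$.
Then the map given by $f$ on the main sort and by $\sigma$ on the other sorts is elementary.
\end{thm}

\begin{proof}
Such maps preserve atomic formulas, and $f^{-1}$ satisfies the hypothesis for $\sigma^{-1}$.
By back-and-forth, it suffices to extend $f$ to a given $x\in G$, keeping $\sigma$ fixed.
We look for $y$ such that $my-f(a)$ matches $mx-a$ for all $m\geq1$ and $a\in A$.
The same then holds for all $m\in\Z$, and $mx-a\mapsto my-f(a)$ is well defined because only $0$ matches $0$.

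By Lemma~\ref{lem:local}, this amounts to a small set of conditions on $y$, each of one of two kinds:
\begin{itemize}
\item $my-f(a)\in\sigma\rho$, where $\rho$ has positive level and contains $mx-a$;
\item $my-f(a)$ has the same position relative to $\sigma\rho$ as $mx-a$ has relative to $\rho$, where $\rho$ is a block.
\end{itemize}
By saturation, we need only satisfy finitely many of them.
Replacing $(m,a,\rho)$ by $(lm,la,\delta_l\rho)$ gives an equivalent condition, so we may assume that they all involve the same $m$.
Now replace $x$ by $mx$ and add the condition of lying in $mG$, which is of the first kind.
This reduces us to $m=1$.

Call $X=a+\rho$ a \emph{ball} if $a\in A$ and $\rho$ is a residue, and a \emph{convex ball} if $\rho$ is a block.
Put $X'=f(a)+\sigma\rho$.
By Lemma~\ref{lem:sum}, sums and differences of balls are balls, and $(X\pm Y)'=X'\pm Y'$.
The hypothesis on $f$ gives $0\in X\iff0\in X'$, and for convex balls also $0<X\iff0<X'$.
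Applying this to $Y-X$, we see that $X$ meets $Y$ exactly when $X'$ meets $Y'$.
For convex balls we also get $X<Y\iff X'<Y'$ and $X\subseteq Y\iff X'\subseteq Y'$.

Our conditions now read as follows.
There are balls $X_1,\dots,X_l$ of positive level containing $x$, and $y$ must lie in each $X_i'$.
There is also a finite set $\cL$ of convex balls, and $y$ must lie in the set $C$ of points whose position relative to $X'$ is that of $x$ relative to $X$, for all $X\in\cL$.
Let $n\geq1$ be a common multiple of the levels of the $X_i$.

\begin{clm*}
There is a convex ball $Z$ with $x\in Z$ and $Z'\subseteq C+nG$.
\end{clm*}

The theorem follows from this claim.
Since $Z,X_1,\dots,X_l$ all contain $x$, any two of $Z'+nG,X_1',\dots,X_l'$ meet.
By Lemma~\ref{lem:CRT} they have a common point, which lies in $C+nG$.
Adding an element of $nG$ moves it into $C$ and keeps it in each $X_i'$.

\begin{claimproof}{Proof of the Claim}
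Enlarging $\cL$ only shrinks $C$, so we may assume that $G\in\cL$.
Any two convex balls are nested or disjoint.
Let $Z$ be the smallest member of $\cL$ containing $x$, and call a member \emph{inner} if it is a proper subset of $Z$.
Then $C$ consists of the points of $Z'$ that lie on the correct side of $X'$ for every inner $X$.

\smallskip
\emph{Case 1: the inner members, if any, all lie on the same side of $x$.}
A coset of a smaller convex subgroup is bounded in $Z'$, so $C$ is a nonempty final or initial segment of $Z'$.
Take $c\in C$.
For any $y\in Z'$, one of the points $y\pm n|c-y|$ lies in $C$.
So $Z$ is as required.

\smallskip
Otherwise, choose inner members $X<x<Y$ such that every inner member is contained in $X$, contained in $Y$, below $X$, or above $Y$.
Then $C$ is the set of points strictly between $X'$ and $Y'$.
Pick $c\in X'$ and $d$ with $c+d\in Y'$, and let $K$ be the largest convex subgroup omitting $d$.
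It contains the radii of $X'$ and $Y'$.
The group $\langle d\rangle/K$ is archimedean, so it is isomorphic to a cyclic or dense subgroup of $\mathbb{R}$.

\smallskip
\emph{Case 2: $\langle d\rangle/K$ is cyclic.}
Then $G/K$ is discrete, so $K=\sigma H$ for some $H\in\cH$, and $d\in k_K$ for some $k\geq1$.
From $Y'\subseteq X'+k_K$ we get $Y\subseteq X+k_H$.
Hence $x$ lies in one of the convex balls $X+j_H$ with $0\leq j\leq k$.
This ball misses $X$ or $Y$.
Adding it to $\cL$ therefore puts us in Case 1.

\smallskip
\emph{Case 3: $\langle d\rangle/K$ is dense.}
Then every coset of $n\langle d\rangle$ in $\langle d\rangle$ contains some $h$ with $0<h/K<d/K$, and for such $h$ we have $c+h\in C$.
Thus $c+\langle d\rangle\subseteq C+nG$.
Let
\[
L=\bigl\{h\bigm|[0,|h|]\subseteq\langle d\rangle+nG\bigr\}
\]
be the largest convex subgroup contained in $\langle d\rangle+nG$.
It is definable and contains $d$.
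Put $W=X+\sigma^{-1}L$.
Then $W'=c+L$ is contained in $C+nG$.
It contains $X'$ and $Y'$, so $W$ contains $X$ and $Y$, and hence $x$.
So $W$ is as required.
\end{claimproof}

With the claim, the theorem is proved.
\end{proof}

\section{Proof of the criterion}\label{sec:criterion}

\begin{thm}\label{thm:criterion}
An ordered abelian group is distal if and only if, for every prime $p$, there is a finite bound on the orders of the ribs $R^p_H$, $H\in\cS_p$.
\end{thm}

Both conditions depend only on the theory of the group, so we work in a monster model $G$.
By compactness, the second condition then says that every rib $R^p_H$ is finite.

\subsection{Distality}

If every $R^p_H$ is finite, then by Lemma~\ref{lem:dilation} all sorts of all fibers are finite, so the fibers are distal.
The ``if'' direction is therefore the unenriched case of the next theorem.

\begin{thm}\label{thm:transfer}
Let $G$ be a monster model, possibly enriched, in which every fiber $\cR_H$ is distal.
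Then the structure induced on the main sort is distal.
\end{thm}

\begin{proof}
Take finite tuples from the main sort such that $(\bar a_i)_{i\in\Q}$ is indiscernible and $(\bar a_i)_{i\neq0}$ is indiscernible over $\bar b$.
Let $B$ be the subgroup generated by $\bar b$, $\bar a_{-2}$, and $\bar a_2$.
For $i$ in $I=\Q\cap(-2,2)$, put $\bar c_i=(\bar a_{-2},\bar a_i,\bar a_2)$.
Then $(\bar c_i)_{i\in I}$ is indiscernible, and $(\bar c_i)_{i\neq0}$ is indiscernible over $B$.

\begin{clm}\label{clm:splice}
There is a symmetry $\sigma$ for which every element of $B$ matches itself and $\bar m\cdot\bar c_1$ matches $\bar m\cdot\bar c_0$ for all $\bar m$.
\end{clm}

\begin{clm}\label{clm:sum}
For such a symmetry, $\bar m\cdot\bar a_1+\bar l\cdot\bar b$ matches $\bar m\cdot\bar a_0+\bar l\cdot\bar b$ for all $\bar m$ and $\bar l$.
\end{clm}

Given these, $\bar m\cdot\bar a_0+\bar l\cdot\bar b\mapsto\bar m\cdot\bar a_1+\bar l\cdot\bar b$ is a well-defined homomorphism, and it is elementary by Theorem~\ref{thm:QE}.
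Hence $\tp(\bar a_0/\bar b)=\tp(\bar a_1/\bar b)$, as desired.

\begin{claimproof}{Proof of Claim~\ref{clm:splice}}
Choose an order automorphism $g$ of $I$ with $g(0)=1$, and an automorphism $\tau$ of $G$ with $\tau\bar c_i=\bar c_{g(i)}$ for all $i\in I$.

A formula of the pure group that defines a convex subgroup $H_0$ from $\bar c_0$ defines a convex subgroup $H_i$ from each $\bar c_i$.
The sequence $(H_i)_{i\in I}$ is constant or strictly monotone.
Call the values of the constant sequences \emph{stationary}.
Let $U\subseteq\cH$ be the union of the convex hulls of the strictly monotone sequences.
Each hull is invariant under $\tau$.
No member of $U$ is definable over $B$, because a $B$-definable convex subgroup compares in the same way with all $H_i$, $i\neq0$.

Let $\sigma$ agree with $\tau$ on $U$ and on the fibers over $U$, and let it fix each $H\notin U$.
Since $U$ is a union of $\tau$-invariant convex sets, this gives an order automorphism of $\cH$.
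On the fiber at a non-stationary $H\notin U$, let $\sigma$ be the identity.

Now let $H\notin U$ be stationary, so that $\tau H=H$.
As $H$ is defined from each $\bar c_i$ by the same formula, both indiscernibility properties persist over $H$.
For $n\geq1$, let $\bar\rho_i$ list the classes in $R^n_H$ of those elements $\bar m\cdot\bar c_i$ that lie in $H^{[n]}$; the pairs $(\bar m,n)$ that occur do not depend on $i$.
Let $\bar\pi$ list in the same way the classes of the elements of $B\cap H^{[n]}$.
In $\cR_H$, the sequence $(\bar\rho_i)_{i\in I}$ is indiscernible, and $(\bar\rho_i)_{i\neq0}$ is indiscernible over $\bar\pi$.
Since $\cR_H$ is distal, it has an automorphism that fixes $\bar\pi$ and sends $\bar\rho_0$ to $\bar\rho_1=\tau\bar\rho_0$.
Let $\sigma$ act on $\cR_H$ by this automorphism.
(When the ribs are finite, the identity will do.)

We check the claim with Lemma~\ref{lem:local}.
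If $u\in B$, the radii definable from $u$ lie outside $U$.
So $\sigma$ fixes the blocks of these radii and each $\rv_n(u)$, and $u$ matches itself.
If $u=\bar m\cdot\bar c_0$, each radius definable from $u$ is in $U$ or is stationary.
So $\sigma$ agrees with $\tau$ on the blocks of these radii and on each $\rv_n(u)$, and $\tau u=\bar m\cdot\bar c_1$ matches $u$.
\end{claimproof}

\begin{claimproof}{Proof of Claim~\ref{clm:sum}}
Put $u_i=\bar m\cdot\bar a_i+\bar l\cdot\bar b$ for $i\in\Q$.
We first observe the following, for $n\geq0$ and $z\in\{-2,2\}$.
\begin{itemize}
\item[$(*)$] If $u_z$ lies in $H^{[n]}$ or in $(\sigma H)^{[n]}$, then $u_0\in\rho\iff u_1\in\sigma\rho$ for all $\rho\in R^n_H$.
\end{itemize}
Indeed, $u_z\in B$ matches itself, so it lies in both $\pi$ and $\sigma\pi$ for some $\pi\in R^n_H$.
Since $u_1-u_z$ matches $u_0-u_z$, we get
\[
u_0\in\rho\iff u_0-u_z\in\rho-\pi\iff u_1-u_z\in\sigma\rho-\sigma\pi\iff u_1\in\sigma\rho.
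\]

The sequence $(u_i)_{i\in\Q}$ is monotone, and its sign is the same for all $i\neq0$, hence for all $i$.
So there is $z\in\{-2,2\}$ with $|u_z|\leq|u_0|$ and $|u_z|\leq|u_1|$.
If $\rho$ is a block with $u_0\in\rho$ or $u_1\in\sigma\rho$, then $(*)$ applies to $\rho$, because $H^{[0]}$ and $(\sigma H)^{[0]}$ are convex subgroups.
This gives condition (2) of Lemma~\ref{lem:local}.

For condition (1), fix $n\geq1$.
The sequence $(\s_n(u_i))_{i\neq0}$ is constant or strictly monotone.
If it is constant, then $(*)$ applies to $\rho=\sigma^{-1}\rv_n(u_1)$ and gives $u_0\in\rho$.
Suppose that it is strictly increasing.
Then
\[
\s_n(u_{-2})<\s_n(u_{-1})=\s_n(u_{-1}-u_{-2})<\s_n(u_1)=\s_n(u_1-u_{-2}).
\]
The differences do not involve $\bar b$, so indiscernibility of $(\bar a_i)_{i\in\Q}$ yields
\[
\s_n(u_0-u_{-2})>\s_n(u_{-1}-u_{-2})>\s_n(u_{-2}).
\]
Hence $\s_n(u_0)>\s_n(u_{-2})$.
Now $(*)$ applies to $\rho=\rv_n(u_0)$ with $z=-2$, and gives $u_1\in\sigma\rho$.
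The decreasing case is symmetric, with $z=2$.
\end{claimproof}

Both claims are established, and so is the theorem.
\end{proof}

\subsection{Non-distality}

\begin{thm}
If some rib $R^p_H$ of an unenriched monster model $G$ is infinite, then $G$ is not distal.
\end{thm}

\begin{proof}
Choose a sequence $(\rho_i)_{i\in\Q}$ of distinct elements of $R^p_H$ that is indiscernible over $H$.
By Lemma~\ref{lem:dilation}, any finitely many sorts of $\cR_H$, with the structure between them, are definable with parameters in a single abelian group $R^N_H$.
So $\cR_H$ is stable by Fact~\ref{fact:stable}, and the sequence is totally indiscernible in $\cR_H$.

Every permutation of the sequence is thus induced by an automorphism of $\cR_H$.
Extend this automorphism to a symmetry by the identity on $\cH$ and on all other fibers.
By Theorem~\ref{thm:QE} with $A=\{0\}$, the symmetry is elementary.
Hence $(\rho_i)_{i\in\Q}$ is a non-constant totally indiscernible sequence in an imaginary sort of $G$.
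By Fact~\ref{fact:eq}, $G$ is not distal.
\end{proof}

This finishes the proof of Theorem~\ref{thm:criterion}.

\section{Distal expansions}\label{sec:expansions}

\begin{thm}\label{thm:expansion}
The theory of any ordered abelian group has a distal expansion.
\end{thm}

Fix an ordered abelian group $G$ and an infinite cardinal $\lambda>|G|$.
The group $F$ of Example~\ref{ex:F} is distal by Theorem~\ref{thm:criterion}.
We use it to enrich the fibers of $G$.

\subsection{Torsion groups as subquotients}

Let $E$ be an ordered abelian group, $p$ a prime, and $\bar c=(c_k)_{k\geq1}$ a sequence in $E\setminus pE$.
Working in the divisible hull of $E$, put
\[
A_r(E,\bar c)=\Bigl(E+\sum_{k=1}^r p^{-k}\s_p(c_k)\Bigr)\Big/E\qquad(r\geq1).
\]
Multiplying by $p^r$ shows that these groups, and the inclusions $A_r\subseteq A_{r+1}$, are interpretable in $(E,\bar c)$ by fixed formulas.

\begin{lem}\label{lem:subquotient}
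Let $P$ be an abelian group with $p^NP=0$ and $|P|<\lambda$, where $N\geq1$.
There are a sequence $\bar c$ in $F\setminus pF$ and an isomorphism $A_N(F,\bar c)\to P$ that maps $A_r(F,\bar c)$ onto $P[p^r]$ for each $r\leq N$.
\end{lem}

\begin{proof}
A group of bounded exponent is a direct sum of cyclic groups \cite[Theorem 17.2]{Fuchs}.
Say $P$ has $\kappa_k$ summands of order $p^k$.
Define ordinals $\alpha_k<\lambda$ by $\alpha_k=0$ for $k>N$ and $\alpha_k=\alpha_{k+1}+\kappa_k$ for $1\leq k\leq N$.
Put $c_k=e_{\alpha_k}$, so that $\s_p(c_k)=F_{\alpha_k}$.

The group $A_r(F,\bar c)$ is the direct sum of its coordinates.
Each of the $\kappa_k$ coordinates $\xi\in[\alpha_{k+1},\alpha_k)$ contributes $p^{-\min\{k,r\}}\Z/\Z$, and the coordinates $\xi\geq\alpha_1$ contribute nothing.
So $A_N(F,\bar c)\cong P$, and $A_r(F,\bar c)$ is its $p^r$-torsion subgroup.
\end{proof}

\subsection{Construction of the expansion}

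\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
For each prime $p$, take a new sort with a projection to $\cS_p$, and write $E_{p,H}$ for its part over $H$.
Take new relations within the fibers, and axioms saying that for all $p$ and all $H\in\cS_p$:
\begin{enumerate}
\item $E_{p,H}$ is an ordered abelian group elementarily equivalent to $F$, with a distinguished sequence $\bar c$ in $E_{p,H}\setminus pE_{p,H}$;
\item for each $r\geq1$, one of the relations defines a group isomorphism $\iota_r\colon A_r(E_{p,H},\bar c)\to R^{p^r}_H$;
\item for each $r\geq1$, the map $\iota_{r+1}$ extends $\delta_p\circ\iota_r$.
\end{enumerate}
A finite set of these axioms mentions $\iota_r$ only for $r$ up to some $N$.
It is satisfied by an enrichment of $G$: let each $E_{p,H}$ be a copy of $F$, and apply Lemma~\ref{lem:subquotient} to $P=R^{p^N}_H$, identifying $R^{p^r}_H$ with $P[p^r]$ by Lemma~\ref{lem:dilation}.
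By compactness, all the axioms hold in an enriched monster model whose main sort is elementarily equivalent to $G$.

Consider a fiber $\cR_H$ of this model.
By Lemma~\ref{lem:dilation}, each $R^n_H$ is the direct sum of the ribs $R^{p^r}_H$ for the prime powers $p^r$ exactly dividing $n$, compatibly with the maps $\delta_m$.
These ribs vanish unless $H\in\cS_p$.
So by (2) and (3), $\cR_H$ arises from the disjoint union of the ordered groups $E_{p,H}$ by adding constants and imaginary sorts.
Each $E_{p,H}$ is distal by (1), and hence $\cR_H$ is distal by Fact~\ref{fact:eq}.

By Theorem~\ref{thm:transfer}, the structure induced on the main sort is distal.
Its theory is an expansion of the theory of $G$.
\end{proof}

\end{document}
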